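\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lt}{\widetilde{\mathcal{L}}_E}
\newcommand{\Rt}{\widetilde{\mathcal{R}}_E}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tl}{\trianglelefteq_{l}}
\DeclareMathOperator{\im}{\mathsf{im}}
\DeclareMathOperator{\id}{id}

\title{Algebras of Reduced $E$-Fountain Semigroups and the
Sch\"utzenberger Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cc$ be the category associated with a reduced $E$-Fountain semigroup
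$S$ that satisfies the congruence condition. Stein proved, under an order
assumption, that a natural linear map $\varphi:\Bbbk S\to\Bbbk\Cc$ is an
isomorphism of algebras exactly when $S$ satisfies the generalized right
ample identity. We give a simpler proof. The identity says that left
multiplication by $\varphi(b)$ is the action of $b$ in a Sch\"utzenberger
representation, and $\varphi$ inherits its multiplicativity from this
representation. The argument also works without the congruence condition.
\end{abstract}

\section{Introduction}

Let $\Bbbk$ be a commutative unital ring. For several classes of semigroups
$S$, a triangular change of basis turns $\Bbbk S$ into the algebra of a
category. This was shown for finite semilattices by Solomon
\cite{Solomon1967}, for finite inverse semigroups by Steinberg
\cite{Steinberg2006}, for finite ample semigroups by Guo and Chen
\cite{Guo2012}, for a class of right restriction $E$-Ehresmann semigroups by
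Stein \cite{Stein2017}, and for the Catalan monoid by Margolis and Steinberg
\cite{Margolis2018A}. Stein \cite[Theorems 4.2 and 4.4]{Stein2021} then
covered all these cases at once. He considered a reduced $E$-Fountain
semigroup with the congruence condition, its category $\Cc$, and the map
$\varphi:\Bbbk S\to\Bbbk\Cc$ that sends $a$ to the sum of the morphisms
corresponding to the elements of $aE$. He proved that $\varphi$ is
multiplicative if and only if the generalized right ample identity holds,
and that it is bijective under an order assumption. His proof passes through
two reformulations of the identity and then matches $\varphi(ba)$ with the
expanded product $\varphi(b)\varphi(a)$. Every non-zero term of the product
occurs in $\varphi(ba)$, every term of $\varphi(ba)$ has a suitable
factorization, and this factorization is unique. The inverse of $\varphi$ is
constructed in an incidence algebra. The only later proof that we know, in
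the more general setting of \cite[Section 3]{Stein2024}, follows the same
plan.

The aim of this note is to prove the same theorems without expanding
$\varphi(b)\varphi(a)$ or factoring morphisms. Whether or not the identity
holds, $S$ acts on $\Bbbk\Cc$ by the rule ``multiply on the left, and return
$0$ if the domain changes''. We compute the product of $\varphi(b)$ with a
single morphism and find that, under the identity, it is given by this rule.
Hence $\varphi$ is multiplicative. The converse is read off from the same
formula.

The ingredients have precedents. The action is the analogue for
$\Lt$-classes of the Sch\"utzenberger representation, and it appears in
\cite{Margolis2018B} and \cite[Lemma 5.1]{Margolis2021}. For inverse
semigroups, Sch\"utzenberger representations already underlie Steinberg's
isomorphism (see \cite{Steinberg2006} and \cite[Section 4]{Steinberg2008}).
The closest work is \cite{Stein2022}, where Stein quotes the isomorphism
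theorem, shows that the identity holds if and only if certain right
multiplications respect this action, and studies the resulting modules. Here
we go in the other direction and deduce the theorem from the action. The
substitution we make in the identity is that of
\cite[Proposition 3.3]{Stein2024}, and bijectivity comes from unitriangularity
as in \cite{Margolis2018A}. Sections \ref{sec:prelim} and \ref{sec:fountain}
contain the definitions and derive the few facts we need from them. The proof
is in Section~\ref{sec:algebras}, and it relies on no outside result. In
Section~\ref{sec:nocong} we remove the congruence condition, and in
Section~\ref{sec:catalan} we illustrate the method on the Catalan monoid.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is a commutative ring with $1\neq0$. The idempotents of a
semigroup $S$ are partially ordered by $e\leq f\iff ef=fe=e$. Given a set $E$
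of idempotents, we write $a\,\Lt\,b$ if $a$ and $b$ have the same right
identities in $E$, and $a\,\Rt\,b$ if they have the same left identities in
$E$. A relation $R$ is \emph{principally finite} if each set
$\{c\mid c\,R\,a\}$ is finite.

The semigroup algebra $\Bbbk S$ is the free $\Bbbk$-module on $S$ with the
product of $S$ extended bilinearly. The algebra $\Bbbk\Cc$ of a small category
$\Cc$ is the free $\Bbbk$-module on its morphisms. The product of two
morphisms is their composite (from right to left) when it exists, and $0$
when it does not. Neither algebra needs to have a unit. Right multiplication
by the identity morphism $1_e$ keeps exactly the terms with domain $e$, so for
$v,w\in\Bbbk\Cc$,
\begin{equation}\label{eq:faithful}
v1_e=w1_e\ \text{ for every object }e\quad\implies\quad v=w.
\end{equation}

\section{Reduced $E$-Fountain semigroups}\label{sec:fountain}

\begin{defn}
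A semigroup $S$ with a set of idempotents $E$ is \emph{reduced $E$-Fountain}
if $E$ meets every $\Lt$-class and every $\Rt$-class, and
$ef=e\iff fe=e$ for $e,f\in E$.
\end{defn}

Take $a^{\ast}\in E$ in the $\Lt$-class of $a$. For $e\in E$ we have
$ae=a\iff a^{\ast}e=a^{\ast}\iff a^{\ast}\leq e$. Thus $a^{\ast}$ is the least
right identity of $a$ in $E$, and in particular it is unique. Dually, the
$\Rt$-class of $a$ contains its least left identity $a^{+}\in E$. Note that
$e^{\ast}=e^{+}=e$ for $e\in E$. Since $baa^{\ast}=ba$, we have
\begin{equation}\label{eq:drop}
(ba)^{\ast}\leq a^{\ast}.
\end{equation}
Write $c\tl b$ if $c=be$ for some $e\in E$. In this case $c^{\ast}\leq e$, so
$bc^{\ast}=bec^{\ast}=cc^{\ast}=c$. That is,
\begin{equation}\label{eq:restr}
c\tl b\implies c=bc^{\ast}.
\end{equation}

The \emph{congruence condition} requires $\Lt$ to be a right congruence and
$\Rt$ to be a left congruence. Since $b\,\Lt\,b^{\ast}$ and $a\,\Rt\,a^{+}$, it
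gives
\begin{equation}\label{eq:cong}
(ba)^{\ast}=(b^{\ast}a)^{\ast},\qquad (ba)^{+}=(ba^{+})^{+}.
\end{equation}
The associated category $\Cc$ \cite{Lawson1991} has object set $E$ and one
morphism $C(a)$ from $a^{\ast}$ to $a^{+}$ for each $a\in S$. If
$b^{\ast}=a^{+}$ then $C(b)C(a)=C(ba)$, which has the correct domain and range
by \eqref{eq:cong}. The identity morphism of $e$ is $C(e)$.

\begin{defn}[\cite{Stein2021}]
The \emph{generalized right ample identity} is
\begin{equation}\label{eq:gra}
\bigl(e\,(a(eaf)^{\ast})^{+}\bigr)^{\ast}=(a(eaf)^{\ast})^{+}
\qquad(a\in S,\ e,f\in E).
\end{equation}
\end{defn}

\section{The semigroup and category algebras}\label{sec:algebras}

\subsection{Homomorphism of algebras}

Let $S$ be a reduced $E$-Fountain semigroup with the congruence condition,
and suppose that $\tl$ is principally finite. Stein's linear map
$\varphi:\Bbbk S\to\Bbbk\Cc$ is given by
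\[
\varphi(a)=\sum_{c\tl a}C(c).
\]
For $b\in S$, define a linear operator $u\mapsto b\bullet u$ on $\Bbbk\Cc$ by
\[
b\bullet C(x)=\begin{cases}
C(bx) & \text{if }(bx)^{\ast}=x^{\ast}\\
0 & \text{otherwise.}
\end{cases}
\]
By \eqref{eq:drop} we have $(bax)^{\ast}\leq(ax)^{\ast}\leq x^{\ast}$, and the
two ends are equal exactly when both steps are equalities. Therefore
\begin{equation}\label{eq:action}
(ba)\bullet u=b\bullet(a\bullet u).
\end{equation}
We call this action the \emph{Sch\"utzenberger representation} of $S$. Left
multiplication by $\varphi(b)$ obeys almost the same rule.

\begin{lem}\label{lem:key}
For $b,x\in S$,
\[
\varphi(b)C(x)=\begin{cases}
C(bx) & \text{if }(bx^{+})^{\ast}=x^{+}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
A summand $C(c)$ of $\varphi(b)$ can be composed with $C(x)$ only if
$c^{\ast}=x^{+}$, and then $c=bx^{+}$ by \eqref{eq:restr}. Hence
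$\varphi(b)C(x)=C(bx^{+})C(x)$, and the formula follows from $bx^{+}x=bx$.
\end{proof}

\begin{thm}\label{thm:hom}
The following are equivalent.
\begin{enumerate}
\item $S$ satisfies the generalized right ample identity.
\item $\varphi(b)u=b\bullet u$ for all $b\in S$ and $u\in\Bbbk\Cc$.
\item $\varphi$ is a homomorphism of $\Bbbk$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
$(1\implies2)$ By Lemma~\ref{lem:key} we must show that
$(bx^{+})^{\ast}=x^{+}\iff(bx)^{\ast}=x^{\ast}$. If $(bx^{+})^{\ast}=x^{+}$,
then $C(bx)=C(bx^{+})C(x)$ has domain $x^{\ast}$. If $(bx)^{\ast}=x^{\ast}$,
take $(e,a,f)=(b^{\ast},x,x^{\ast})$. By \eqref{eq:cong} we get
$(eaf)^{\ast}=x^{\ast}$, so $a(eaf)^{\ast}=x$ and \eqref{eq:gra} reads
$x^{+}=(b^{\ast}x^{+})^{\ast}=(bx^{+})^{\ast}$.

\smallskip
$(2\implies3)$ By \eqref{eq:action},
$\varphi(ba)u=(ba)\bullet u=b\bullet(a\bullet u)=\varphi(b)\varphi(a)u$ for
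every $u$. Now apply \eqref{eq:faithful}.

\smallskip
$(3\implies1)$ Let $a\in S$ and $e,f\in E$, and put $c=eaf$. Then
$eac^{\ast}=c$ by \eqref{eq:restr}, so Lemma~\ref{lem:key} gives
\[
\varphi(e)\varphi(a)C(c^{\ast})=\varphi(ea)C(c^{\ast})=C(c)\neq0.
\]
By the lemma, $\varphi(a)C(c^{\ast})$ is $0$ or $C(ac^{\ast})$, so
$\varphi(e)C(ac^{\ast})\neq0$. By the lemma again,
$(e(ac^{\ast})^{+})^{\ast}=(ac^{\ast})^{+}$, and this is \eqref{eq:gra}.
\end{proof}

\subsection{Isomorphism of algebras}

\begin{thm}\label{thm:iso}
Suppose that $\tl$ is contained in a principally finite partial order
$\preceq$. Then $\varphi$ is bijective. Consequently, it is an isomorphism of
$\Bbbk$-algebras if and only if $S$ satisfies the generalized right ample
identity.
\end{thm}

\begin{proof}
Identify the modules $\Bbbk S$ and $\Bbbk\Cc$ through $a\mapsto C(a)$. Since
$a=aa^{\ast}\tl a$, we can write $\varphi=\id+N$, where each $N(a)$ is a sum
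of elements $c\prec a$. Thus $N^{n}(a)=0$ once $n\geq|\{c\mid c\preceq a\}|$,
and $\sum_{n\geq0}(-N)^{n}$ is a well-defined inverse of $\varphi$. The last
statement follows from Theorem~\ref{thm:hom}.
\end{proof}

This completes the proof of \cite[Theorems 4.2 and 4.4]{Stein2021} under their
original hypotheses. In particular, $S$ and $E$ may be infinite. The remaining
sections are supplements.

\section{Removing the congruence condition}\label{sec:nocong}

Let $S$ be any reduced $E$-Fountain semigroup for which $\tl$ is principally
finite, and let $A$ be the free $\Bbbk$-module on the symbols $C(x)$, $x\in S$.
The definitions of $\varphi:\Bbbk S\to A$ and of $\bullet$ still make sense,
and \eqref{eq:action} still holds. Give $A$ the bilinear product
\[
C(y)C(x)=\begin{cases}
y\bullet C(x) & \text{if }y^{\ast}=x^{+}\\
0 & \text{otherwise,}
\end{cases}
\]
which we do not assume to be associative. In this setting Stein
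\cite{Stein2024} replaces \eqref{eq:gra} by
\begin{equation}\label{eq:gra2}
\bigl(b\,(a(ba)^{\ast})^{+}\bigr)^{\ast}=(a(ba)^{\ast})^{+}\qquad(a,b\in S).
\end{equation}

\begin{prop}\label{prop:nocong}
The map $\varphi:\Bbbk S\to A$ is multiplicative if and only if
\eqref{eq:gra2} holds. It is bijective if $\tl$ is contained in a principally
finite partial order.
\end{prop}

\begin{proof}
For $e\in E$, let $A_e$ be the span of the $C(x)$ with $x^{\ast}=e$. Right
multiplication by $C(e)$ is the projection of $A=\bigoplus_{f\in E}A_f$ onto
$A_e$, and left multiplications preserve every $A_f$. Hence
\eqref{eq:faithful} holds with $1_e=C(e)$, and $(vw)C(e)=v(wC(e))$ for
$v,w\in A$. This is all the associativity we need. The proof of
Lemma~\ref{lem:key} now shows that $\varphi(b)C(x)$ equals $b\bullet C(x)$ if
$(bx^{+})^{\ast}=x^{+}$, and $0$ otherwise.

Assume \eqref{eq:gra2}. If $b\bullet C(x)\neq0$ then $(bx)^{\ast}=x^{\ast}$,
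and \eqref{eq:gra2} with $a=x$ reads $(bx^{+})^{\ast}=x^{+}$. So
$\varphi(b)u=b\bullet u$ for all $u\in A$, and the step $(2\implies3)$ applies
with $u=C(e)$. Conversely, if $\varphi$ is multiplicative and $c=ba$, then
$\varphi(b)\bigl(\varphi(a)C(c^{\ast})\bigr)=\varphi(c)C(c^{\ast})=C(c)\neq0$.
As before, $\varphi(b)C(ac^{\ast})\neq0$, which gives \eqref{eq:gra2}. The
proof of bijectivity in Theorem~\ref{thm:iso} did not use the product.
\end{proof}

\begin{rem}
In the contracted category algebra of \cite{Stein2024}, a non-zero product
$C(y)C(x)$ must also satisfy $(yx)^{+}=y^{+}$. Under \eqref{eq:gra2} this
follows from $y^{\ast}=x^{+}$ and $(yx)^{\ast}=x^{\ast}$
\cite[Lemma 3.5]{Stein2024}, so that algebra is $A$.
Proposition~\ref{prop:nocong} therefore recovers the isomorphism of that paper
as well. When $\varphi$ is an isomorphism, the associativity of $A$ comes from
that of $\Bbbk S$ and needs no separate verification.
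\end{rem}

\section{The Catalan monoid}\label{sec:catalan}

Condition 2 of Theorem~\ref{thm:hom} can be easier to check than the identity
itself. Let $S$ be the Catalan monoid, which consists of the order-preserving
maps $x$ of $\{1,\ldots,n\}$ with $i\leq x(i)$ for all $i$, and let $E$ be the
set of all its idempotents. We recall its structure from
\cite[Section 6]{Stein2021}. It is a $\mathcal{J}$-trivial reduced
$E$-Fountain monoid with the congruence condition, and its category is a
finite poset. Moreover, $x^{\ast}=y^{\ast}$ if and only if $\ker x=\ker y$, and
$\im x^{+}=\im x$.

It follows that $(bx)^{\ast}=x^{\ast}$ if and only if $b$ is injective on
$\im x$. Applying this to $x^{+}$ shows that $(bx^{+})^{\ast}=x^{+}$ under
exactly the same condition. So Condition 2 holds by Lemma~\ref{lem:key}.
Finally, $\tl$ is contained in Green's preorder $\leq_{\mathcal{R}}$, which is
a partial order here. By Theorems \ref{thm:hom} and \ref{thm:iso}, $\Bbbk S$ is
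the incidence algebra of a finite poset, as in \cite{Margolis2018A}.

\end{document}
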